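\documentclass{amsart}

\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BSpin}{BSpin}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\CP{\mathbb C\mathrm P}
\newcommand\Om{\Omega^{\mathrm{spin}}}
\newcommand\tOm{\tilde\Omega^{\mathrm{spin}}}
\newcommand\one{\mathbf 1}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}
\theoremstyle{remark}
  \newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The obstructions to distributions of Cartan type]{On the topological obstructions to rank two distributions of Cartan type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dave and Haller determined when the tangent bundle of a $5$-manifold splits in the way required by an orientable rank two distribution of Cartan type.
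We give a short proof of their theorem which uses no index theory and no results on vector fields with finite singularities.
For closed manifolds, both implications follow from counting the zeros of one section over the double of a spin null-bordism.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A rank two distribution $\xi$ on a smooth $5$-manifold $M$ is of Cartan type if, for every local frame $X,Y$ of $\xi$, the vector fields $X$, $Y$, $[X,Y]$, $[X,[X,Y]]$, $[Y,[X,Y]]$ form a local frame of $TM$.
The study of these structures goes back to Cartan \cite{C10}.
Taking brackets yields a filtration of $TM$ with successive quotients $\xi$, $\Lambda^2\xi$, and $\xi\otimes\Lambda^2\xi$.
For orientable $\xi$ this forces
\begin{equation}\label{E:split}
TM\cong\xi\oplus\varepsilon^1\oplus\xi,
\end{equation}
with $\varepsilon^1$ the trivial line bundle.

Dave and Haller \cite[Theorem~1]{DH19} characterized the pairs $(M,\xi)$ satisfying \eqref{E:split}.
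The answer involves spinnability, the class $\frac12p_1(M)$ and, in the closed case, the Kervaire semi-characteristic $k(M)$.
The closed case is the difficult one.
There, they deduce the necessity of $k(M)=0$ from a vanishing theorem of Atiyah \cite{A70}.
For sufficiency, a lemma of Thomas \cite{T68} reduces the problem to finding two independent sections on either side of \eqref{E:split}.
These are provided by the theorems of Atiyah--Dupont \cite{AD72} and Tang--Zhang \cite{TZ02}, once the mod $2$ index of a Dirac operator has been shown to vanish.
Konstantis \cite{K18} later classified the spinnable $5$-plane bundles over closed spin $5$-manifolds by means of the cohomotopy group $\pi^4(M)$ and an invariant of framed links, which he identified with the generalized semi-characteristic of Tang and Zhang.
The theorem of Dave and Haller also enters, as a quoted result, in a recent preprint of Adachi \cite{A25} on the h-principle for closed manifolds.

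In this note we prove the theorem without any of these results, see Theorem~\ref{T:top} in Section~\ref{S:top}.
The conditions on characteristic classes say that \eqref{E:split} holds after adding a trivial line.
On a closed manifold, such a stable isomorphism has a degree, and the line can be cancelled if the degree is even.
To compute the parity, we write $M=\partial W$ with $W$ spin and $\xi$ extended over $W$.
The stable isomorphism then serves as a clutching function for a spin bundle of rank six over the double of $W$.
Modulo two, the Euler number of this bundle is the degree plus $k(M)$, and it vanishes by Wu's formulas.
In Section~\ref{S:h} we add a short derivation of the existence theorem for open manifolds, \cite[Theorem~2]{DH19}, from Gromov's h-principle.

The argument is modeled on classical work about stably parallelizable manifolds.
For trivial $\xi$, our degree is Kervaire's curvatura integra, whose relation to the semi-characteristic was discovered in \cite{K56} and applied to vector fields by Bredon and Kosinski \cite{BK66}.
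That an odd dimensional tangent bundle is determined by its stable class up to an ambiguity of order two is due to James and Thomas \cite{JT65}, see also \cite{S76}.
Related destabilization and parity arguments appear in Kuroda's work \cite{K26} on bordism with unstable tangential structures.
Lemmas~\ref{L:stable}--\ref{L:chi} below are known, and we include their short proofs.
Our contribution is the observation that they settle the problem when combined with the gluing argument in Lemma~\ref{L:parity}.

\section{Splitting the tangent bundle}\label{S:top}

We say that a manifold is spinnable if $w_1$ and $w_2$ vanish, and open if none of its components is closed.\footnote{We take open manifolds to be without boundary. If there is a boundary, attach an open collar, apply the results, and restrict.}
Writing $b_q$ for the real Betti numbers, the Kervaire semi-characteristic of a closed $5$-manifold is
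$$
k(M):=b_0(M)+b_2(M)+b_4(M)\mod2.
$$

\begin{theorem}[Dave--Haller]\label{T:top}
Consider a $5$-manifold $M$ and an orientable $2$-plane bundle $\xi$ over it.

a) For open $M$, an isomorphism $TM\cong\xi\oplus\varepsilon^1\oplus\xi$ exists precisely when $M$ is spinnable and $\frac12p_1(M)=e(\xi)^2$.

b) For closed connected $M$, such an isomorphism exists precisely when $M$ is spinnable, $\frac12p_1(M)=e(\xi)^2$, and $k(M)=0$.
\end{theorem}

Apart from primary obstruction theory, Poincar\'e--Lefschetz duality, and the Poincar\'e--Hopf theorem, the proof uses the following standard facts.
\begin{enumerate}[(i)]
\item\label{F:bspin}
Since $\Spin(6)\cong\SU(4)$, the space $\BSpin(6)$ is $3$-connected with $\pi_4\cong\Z$ and $\pi_5=0$.
The group $H^4(\BSpin(6);\Z)$ is generated by the stable class $\frac12p_1$.
Its value on a spinnable bundle does not depend on the spin structure, see \cite[page~170]{CCV08}.
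\item\label{F:bordism}
The spin bordism groups $\Om_3$ and $\Om_5$ are trivial.
Moreover, $\Om_1\cong\Z_2$ is generated by the class $\eta$ of the Lie framed circle, and $\eta^2\neq0$ in $\Om_2$, see \cite{M63,ABP67}.
\item\label{F:wu}
For every vector bundle, $\Sq^2w_4=w_2w_4+w_6$.
On a closed spinnable $6$-manifold $X$, the map $\Sq^2\colon H^4(X;\Z_2)\to H^6(X;\Z_2)$ is zero, since it is multiplication by the Wu class $w_2(X)+w_1(X)^2$.
See \cite[Problem~8-A and Theorem~11.14]{MS74}.
\end{enumerate}

Orient $\xi$.
Since $\CP^2$ is the $5$-skeleton of $\CP^\infty$, we may assume $\xi=f^*\lambda$, where $f\colon M\to\CP^2$ and $\lambda$ is the tautological complex line bundle, regarded as an oriented $2$-plane bundle.
Put
$$
E:=\xi\oplus\varepsilon^1\oplus\xi,\qquad V:=E\oplus\varepsilon^1=f^*V_0,\qquad V_0:=\lambda\oplus\varepsilon^1\oplus\lambda\oplus\varepsilon^1.
$$
We have $w_2(V_0)=2w_2(\lambda)=0$ and $p_1(V_0)=2e(\lambda)^2$.
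As $H^4(\CP^2;\Z)$ has no torsion, $\frac12p_1(V_0)=e(\lambda)^2$.
We fix a spin structure on $V_0$ and pull it back to $V$.
Thus, $V$ is a spin bundle with $\frac12p_1(V)=e(\xi)^2$.

The stable version of the problem is solved as in \cite{DH19}.

\begin{lemma}\label{L:stable}
There exists an isomorphism $\phi\colon TM\oplus\varepsilon^1\to V$ if and only if $M$ is spinnable and $\frac12p_1(M)=e(\xi)^2$.
\end{lemma}

\begin{proof}
Necessity is clear.
By (\ref{F:bspin}), the map $\frac12p_1\colon\BSpin(6)\to K(\Z,4)$ is bijective on $\pi_q$ for $q\leq5$ and onto for $q=6$.
Hence, over a $5$-dimensional complex, spin bundles of rank six are classified by $\frac12p_1$.
\end{proof}

To cancel the trivial line, suppose $M$ is oriented, and let $s$ and $t$ be nowhere vanishing sections of $V$.
Since $S^5$ is $4$-connected, their primary difference
$$
d(s,t)\in H^5(M;\pi_5(S^5))=H^5(M;\Z)
$$
is the only obstruction to a homotopy from $s$ to $t$ through nowhere vanishing sections.
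It is additive, $d(r,t)=d(r,s)+d(s,t)$, see \cite[\S\S36--37]{S51}.
For closed connected $M$, we regard $d(s,t)$ as an integer.
It counts, with signs, the zeros of a generic section of $V\times[0,1]\to M\times[0,1]$ which equals $s$ at one end and $t$ at the other.
We write $V/s$ for the quotient of $V$ by the line bundle spanned by $s$.

\begin{lemma}\label{L:cancel}
Suppose $M$ is open, or $M$ is closed and connected and $d(s,t)$ is even.
Then $V/s\cong V/t$.
\end{lemma}

\begin{proof}
Homotopic nowhere vanishing sections have isomorphic quotients.
This settles the open case, in which $H^5(M;\Z)=0$.

In the closed case, trivialize $V$ over a closed ball $D\subseteq M$ so that $s|_D$ is a constant unit vector $v\in S^5\subseteq\R^6$.
Let $r_x$ be the reflection in $x^\perp$, and define $\rho\colon S^5\to\SO(6)$ by $\rho(x):=r_xr_v$, cf.\ \cite[\S23]{S51}.
Then $\rho(v)$ is the identity, and the map
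$$
S^5\to S^5,\qquad x\mapsto\rho(x)v=2\langle x,v\rangle x-v,
$$
has degree two.
Indeed, it takes the open hemisphere centered at $v$ diffeomorphically onto $S^5\setminus\{-v\}$, and it is invariant under the antipodal map, which preserves the orientation of $S^5$.
Given $h\colon(D,\partial D)\to(S^5,v)$, let $g$ be the automorphism of $V$ which equals $\rho\circ h$ over $D$ and the identity elsewhere.
Then $d(gs,s)=\pm2\deg h$, so we can choose $h$ such that $d(gs,t)=d(gs,s)+d(s,t)=0$.
Consequently, $V/s\cong V/gs\cong V/t$.
\end{proof}

We will apply this to two specific sections.
Let $\nu$ and $\one$ denote the unit sections of the last summands in $TM\oplus\varepsilon^1$ and $V=E\oplus\varepsilon^1$, respectively.
For an isomorphism $\phi\colon TM\oplus\varepsilon^1\to V$, we have
\begin{equation}\label{E:quot}
V/\phi(\nu)\cong TM\qquad\text{and}\qquad V/\one\cong E.
\end{equation}
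If $M$ is closed and connected, we call $d(\phi):=d(\phi(\nu),\one)\in\Z$ the degree of $\phi$.
The next two lemmas prepare the computation of its parity.

\begin{lemma}\label{L:bordism}
We have $\Om_5(\CP^2)=0$.
That is, every map from a closed spin $5$-manifold $M$ to $\CP^2$ extends over a compact spin $6$-manifold with spin boundary $M$.
\end{lemma}

\begin{proof}
The cofibration $S^3\to S^2\to\CP^2$ gives an exact sequence of reduced bordism groups,
$$
\tOm_5(S^2)\to\tOm_5(\CP^2)\to\tOm_4(S^3)\to\tOm_4(S^2).
$$
The first group is $\Om_3=0$.
The last arrow is induced by the Hopf map, whose framed fiber represents $\eta$.
Hence it is multiplication by $\eta$, from $\Om_1$ to $\Om_2$, which is injective by (\ref{F:bordism}).
Therefore $\tOm_5(\CP^2)=0$, and $\Om_5(\CP^2)=\Om_5=0$.
\end{proof}

The following count goes back to Kervaire \cite{K56}, see also \cite{LMP69,E13}.

\begin{lemma}\label{L:chi}
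If $W$ is a compact oriented $6$-manifold with boundary $M$, then $\chi(W)\equiv k(M)\bmod2$.
\end{lemma}

\begin{proof}
Use real coefficients, and let $A$ be the image of $H^3(W,M)\to H^3(W)$.
By duality, the cup product induces a non-degenerate skew-symmetric form on $A$, so $\dim A$ is even.
The dimensions in the exact sequence
$$
0\to H^0(W,M)\to H^0(W)\to H^0(M)\to\cdots\to H^2(M)\to H^3(W,M)\to A\to0
$$
have an even sum.
Since $\dim H^q(W,M)=b_{6-q}(W)$, this means
$$
\sum_{q=0}^6b_q(W)+b_0(M)+b_1(M)+b_2(M)\equiv0\mod2.
$$
Finally, $b_1(M)=b_4(M)$.
\end{proof}

\begin{lemma}\label{L:parity}
If $M$ is closed and connected, then every isomorphism $\phi\colon TM\oplus\varepsilon^1\to V$ satisfies $d(\phi)\equiv k(M)\bmod2$.
\end{lemma}

\begin{proof}
Use $\phi$ to transport the spin structure of $V$ to $TM\oplus\varepsilon^1$.
This makes $M$ a spin manifold.
By Lemma~\ref{L:bordism}, it is the spin boundary of a compact spin manifold $W$ over which $f$ extends to a map $\tilde f\colon W\to\CP^2$.
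Thus, $TW|_M=TM\oplus\varepsilon^1$ as spin bundles, with $\nu$ pointing outward.
The spin bundle $\tilde V:=\tilde f^*V_0$ extends $V$, and $\one$ extends to a nowhere vanishing section of $\tilde V$.

Consider the double
$$
X:=W\cup\bigl(M\times[0,1]\bigr)\cup W.
$$
It is the boundary of $W\times[0,1]$ with rounded corners, hence a closed spinnable $6$-manifold.
Define a $6$-plane bundle $F$ over $X$ by taking
$$
TW,\qquad V\times[0,1],\qquad\tilde V
$$
over the three pieces, glued by $\phi$ along $M\times0$ and by the identity along $M\times1$.
Both gluing maps preserve the spin structures, whence $w_2(F)=0$.
By (\ref{F:wu}),
$$
w_6(F)=\Sq^2w_4(F)=0.
$$
So a section of $F$ with finitely many zeros, all transverse, has an even number of them.

We construct such a section piece by piece.
On the first copy of $W$, take a generic vector field which equals $\nu$ along $M$.
By the Poincar\'e--Hopf theorem, the number of its zeros is congruent to $\chi(W)$.
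On the cylinder, interpolate generically between $\phi(\nu)$ and $\one$.
Here the number of zeros is congruent to $d(\phi)$.
On the second copy of $W$, take the extension of $\one$, which has no zeros.
Hence $\chi(W)+d(\phi)$ is even, and Lemma~\ref{L:chi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
Suppose $\psi\colon TM\to E$ is an isomorphism, and put $\phi:=\psi\oplus\mathrm{id}$.
By Lemma~\ref{L:stable}, $M$ is spinnable and $\frac12p_1(M)=e(\xi)^2$.
Moreover, $\phi(\nu)=\one$.
For closed connected $M$ we thus have $d(\phi)=0$, and Lemma~\ref{L:parity} gives $k(M)=0$.

Conversely, suppose the conditions in (a) or (b) hold.
Lemma~\ref{L:stable} provides an isomorphism $\phi\colon TM\oplus\varepsilon^1\to V$.
In case (b), its degree is even by Lemma~\ref{L:parity}.
In either case, Lemma~\ref{L:cancel} yields $V/\phi(\nu)\cong V/\one$.
By \eqref{E:quot}, this says $TM\cong E$.
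\end{proof}

\begin{remark*}
The special form of $E$ enters Lemma~\ref{L:parity} only by ensuring that $E$ extends, with its spin structure, over a spin null-bordism of $M$.
Some such hypothesis is needed: for $M=S^5$ and $E=TS^5$ the identity has degree zero, whereas $k(S^5)=1$.
\end{remark*}

\section{Distributions on open manifolds}\label{S:h}

In this section we pass from Theorem~\ref{T:top}(a) to actual distributions.

\begin{theorem}[Dave--Haller]\label{T:open}
On an open spinnable $5$-manifold $M$, every class $e\in H^2(M;\Z)$ with $e^2=\frac12p_1(M)$ is the Euler class of an oriented rank two distribution of Cartan type.
\end{theorem}

Let $\Gr_2(M)\to M$ be the bundle of tangent $2$-planes.
The $2$-jets of distributions of Cartan type form an open, $\Diff(M)$-invariant subset $\mathcal R\subseteq J^2\Gr_2(M)$.
As in \cite{DH19}, we rely on Gromov's theorem, see \cite[Section~2.2.2]{G86} or \cite[Section~7.2]{EM02}: over an open manifold, every section of an open, $\Diff(M)$-invariant subset $\mathcal R$ is homotopic, through sections of $\mathcal R$, to the $2$-jet of a distribution.
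It therefore suffices to exhibit one suitable section of $\mathcal R$.
We obtain it by placing Cartan's flat model in each tangent space, which avoids the analysis of the fibers of $\mathcal R$ carried out in \cite{DH19}.

\begin{proof}[Proof of Theorem~\ref{T:open}]
On $\R^2\oplus\R\oplus\R^2$, with coordinates $(x,z,y)$, let $\mathcal D$ be the distribution defined by
$$
dz=x_1\,dx_2-x_2\,dx_1,\qquad dy=z\,dx.
$$
It is invariant under $\SO(2)$, rotating $x$ and $y$ simultaneously, and it is spanned by
$$
X_1=\partial_{x_1}-x_2\partial_z+z\partial_{y_1},\qquad X_2=\partial_{x_2}+x_1\partial_z+z\partial_{y_2}.
$$
Since $[X_1,X_2]=2\partial_z-x_1\partial_{y_1}-x_2\partial_{y_2}$ and $[X_i,[X_1,X_2]]=-3\partial_{y_i}$, it is of Cartan type.
Its value at the origin is the first summand $\R^2$.

Let $\xi$ be an oriented Euclidean $2$-plane bundle with Euler class $e$.
By Theorem~\ref{T:top}(a), we may identify $TM=\xi\oplus\varepsilon^1\oplus\xi$.
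By $\SO(2)$-invariance, $\mathcal D$ induces a distribution $\mathcal D_p$ of Cartan type on each vector space $T_pM$, depending smoothly on $p$.
Choose a Riemannian metric, push the germ of $\mathcal D_p$ at the origin forward by $\exp_p$, and take the $2$-jet at $p$.
This defines a section of $\mathcal R$ whose underlying plane field is the first summand $\xi\subseteq TM$.
By Gromov's theorem, this plane field is homotopic to a distribution of Cartan type.
The latter is isomorphic to $\xi$ as a vector bundle, and so has an orientation with Euler class $e$.
\end{proof}

\end{document}
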